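# Exact periodicity for fractional energies with two unequal slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca, Ponsiglione and Spadaro proved that the regular sawtooth minimizes the $H^s$ seminorm, $0<s<1$, in a rigid class of functions with slopes $1$ and $-\Lambda$. They asked what happens in the phase-field model, where neither the slopes nor the length scale are imposed. We prove that all minimizers of that model are exactly periodic when the interface parameter is small. This holds for every $0<s<1$, with no symmetry of the double-well potential, and uniformly in the size of the domain. We also extend the original theorem to arbitrary tooth lengths and all $s<1$, show that the inequality reverses for $1<s<3/2$, and prove a stability estimate that is uniform in the number of teeth.

## 1. Introduction

### Setting

Fix $\Lambda>0$ and put $\alpha_+=1$, $\alpha_-=-\Lambda$. For a function $u$ on $\mathbb T_T=\mathbb R/T\mathbb Z$ let
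$$\hat u(\xi)=\frac1T\int_0^Tue^{-i\xi x}dx\quad\Big(\xi\in\frac{2\pi}T\mathbb Z\Big),\qquad [u]_s^2=T\sum_{\xi\ne0}|\xi|^{2s}|\hat u(\xi)|^2 .$$
For $0<s<1$, Parseval's identity gives
$$\frac12\int_0^T\!\!\int_{\mathbb R}\frac{|u(x)-u(y)|^2}{|x-y|^{1+2s}}\,dy\,dx=C_s[u]_s^2,\qquad C_s=\int_{\mathbb R}\frac{1-\cos y}{|y|^{1+2s}}\,dy .$$

A *sawtooth with $N$ teeth* is a continuous piecewise affine function on $\mathbb T_T$ consisting of $N$ maximal ascents of slope $1$ and $N$ maximal descents of slope $-\Lambda$. Denote their lengths by $h_i^+$ and $h_i^-$. With $P=T/N$, periodicity forces the mean lengths to be
$$\bar h^+=\frac{\Lambda P}{1+\Lambda},\qquad \bar h^-=\frac P{1+\Lambda}.$$
Let $\chi_P$ be the even $P$-periodic function equal to $1$ for $|x|<\bar h^+/2$ and to $-\Lambda$ on the rest of a period. The *regular sawtooth* $u_N$ is a primitive of $\chi_{T/N}$. Translates of $u_N$ include vertical ones. For $s<3/2$,
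$$[u_N]_s^2=c_{s,\Lambda}TP^{2-2s},\qquad c_{s,\Lambda}=8(1+\Lambda)^2\sum_{k\ge1}(2\pi k)^{2s-4}\sin^2\frac{\pi k}{1+\Lambda}.$$

The phase-field energy is
$$\mathcal G_\varepsilon(u)=\frac12\int_0^T\!\!\int_{\mathbb R}\frac{|u(x)-u(y)|^2}{|x-y|^{1+2s}}\,dy\,dx+\int_0^T\big(\varepsilon^2|u''|^2+W(u')\big)\,dx,\qquad u\in H^2(\mathbb T_T).$$
We assume only that, for some $c_W>0$,
$$W\in C^2(\mathbb R),\qquad W(1)=W(-\Lambda)=0,\qquad W(p)\ge c_W\min\{(p-1)^2,(p+\Lambda)^2\}.\tag{W}$$
Minimizers exist by the direct method. Put $\sigma=2\int_{-\Lambda}^1\sqrt W$.

### Previous results

**Rigid models.** Let $0<s<1$ and $T=L(1+\Lambda)\delta$ with $L\in\mathbb N$. The main theorem of [DPS] says that, among sawteeth whose descents have lengths in $\delta\mathbb N$, the minimizers of $[u]_s$ are the translates of $u_L$. Section 3 of that paper asks about other exponents, about descents of length at least $\delta$, and about $\mathcal G_\varepsilon$.

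Later papers treat descents that are jumps of equal size, regularized where necessary. They study ground states and dynamics [DGP], $(s,p)$-energies [PS], and the range $-\frac12<s<\frac12$ [DPPS].

**Sharp interfaces with free lengths.** Giuliani and Müller [GM] treat $s=\frac12$, $\Lambda=1$. Giuliani, Lebowitz and Lieb [GLL2] prove periodicity at every volume fraction for integrable completely monotone kernels, with Neumann conditions. See [DR] for related results in higher dimension.

**Diffuse interfaces.** When the seminorm is replaced by $\int u^2$ (the case $s=0$), exact periodicity for small $\varepsilon$ is due to Müller [M] for even $W$. Ren and Wei [RW], Chen and Oshita [CO] and Yip [Y] extended it beyond the symmetric case. That energy is local in $u$.

For general integrable completely monotone kernels, [GLL1] obtains periodic minimizers by reflection positivity, which requires an even potential. I know of no exact periodicity result for $\mathcal G_\varepsilon$ with non-even $W$, for any $s\in(0,1)$. The non-even case with $s=\frac12$ is the one relevant to misfit dislocations [DPS].

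### Results

**Theorem 1.** *Let $0<s<1$, assume (W), and put $\ell_\varepsilon=(\varepsilon/C_s)^{1/(3-2s)}$. There are $\varepsilon_0,C>0$, depending only on $s$ and $W$, with the following property. If $0<\varepsilon<\varepsilon_0$ and $T\ge\ell_\varepsilon$, then every minimizer $u$ of $\mathcal G_\varepsilon$ has minimal period $T/N$, where $N\in\mathbb N$ and*
$$C^{-1}\ell_\varepsilon\le T/N\le C\ell_\varepsilon .$$
*The derivative $u'$ has exactly two zeros per period and is even after a translation. Moreover,*
$$\frac{T}{N\ell_\varepsilon}\to\Big(\frac{\sigma}{(1-s)c_{s,\Lambda}}\Big)^{1/(3-2s)}\qquad\text{as }\varepsilon\to0\text{ and }T/\ell_\varepsilon\to\infty .$$

The second result strengthens the theorem of [DPS] within the class of sawteeth. Let $\rho(y)=\min\{y^2,|y|\}$.

**Theorem 2.** *Let $u$ be a sawtooth on $\mathbb T_T$ with at most $N$ teeth, and let $P=T/N$.*

*(a) Unless $u$ is a translate of $u_N$,*
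$$[u]_s>[u_N]_s\quad\text{for }-\infty<s<1,\qquad [u]_s<[u_N]_s\quad\text{for }1<s<\tfrac32 .$$

*(b) For $0<s<1$ there is $c=c(s,\Lambda)>0$ such that, if $u$ has exactly $N$ teeth,*
$$[u]_s^2-[u_N]_s^2\ge c\,P^{3-2s}\sum_{i=1}^N\sum_\pm\rho\Big(\frac{h_i^\pm-\bar h^\pm}P\Big).$$

Part (a) covers every nontrivial exponent, since all sawteeth have $[u]_1^2=\Lambda T$, and $[u]_s=\infty$ for $s\ge\frac32$.

If all descents have length at least $\delta$, there are at most $L=\lfloor T/((1+\Lambda)\delta)\rfloor$ teeth. So for every $s<1$ and $T\ge(1+\Lambda)\delta$, the minimizers under this weaker constraint are the translates of $u_L$. This contains the theorem of [DPS].

**What is new and what is borrowed.** The main new results are Theorem 1 and the estimate in Theorem 2(b). For $0<s<1$, Theorem 2(a) can essentially be extracted from the proof in [GLL2], and I do not claim that case. For the full range I adapt the zero-counting method of the theory of perfect splines (Zhensykbaev, Pinkus [Pi], and Babenko for unequal slopes). That theory contains inequalities of the same type for integer orders and for variation-diminishing kernels, so I claim no priority for the auxiliary Lemma 8.

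The decomposition into exponential kernels comes from [GLL1, GLL2]. The papers [M, CO, GLL2] cut a minimizer at the critical points of its potential. These points depend on the exponential, which is an obstacle when the profile of the interfaces is unknown. We cut at the interfaces instead, and impose there a Dirichlet value that depends on the exponential. This gives a sharp lower bound by a sum of one-cell energies, with no symmetry needed between the phases.

## 2. A cell inequality

In Sections 2–4, $0<s<1$. For $\phi\in L^2(\mathbb T_T)$ of mean zero let
$$Q(\phi)=T\sum_{\xi\neq0}|\xi|^{2s-2}|\hat\phi(\xi)|^2,$$
so that $Q(u')=[u]_s^2$. We use the identity
$$|\xi|^{2s-2}=\int_0^\infty\frac{d\nu(a)}{a^2+\xi^2},\qquad d\nu(a)=\frac{2\sin\pi s}{\pi}a^{2s-1}da.\tag{1}$$

For a bounded interval $I$, let $R_{a,I}$ be the inverse of $a^2-\partial_x^2$ on $I$ with Dirichlet conditions. Then
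$$\langle f,R_{a,I}f\rangle=\max_{\theta\in H_0^1(I)}\int_I\big(2f\theta-\theta'^2-a^2\theta^2\big).\tag{2}$$
Since the first Dirichlet eigenvalue of $-\partial_x^2$ is $\pi^2/|I|^2$, (1) gives
$$0\le\int\langle f,R_{a,I}f\rangle\,d\nu\le(|I|/\pi)^{2-2s}\|f\|_{L^2(I)}^2.\tag{3}$$

A *reference pair* $(\bar\phi,z)$ of period $P$ consists of a bounded, even, $P$-periodic function $\bar\phi$ of mean zero and a point $z\in(0,P/2)$. Define
$$\bar I_+=(-z,z),\qquad \bar I_-=(z,P-z),$$
$$\psi_a=\frac{e^{-a|\cdot|}}{2a}*\bar\phi,\qquad b_a=a^2\psi_a(z),\qquad\theta_a=\psi_a-\psi_a(z).$$
The function $\psi_a$ is even and $P$-periodic, has mean zero, and solves $a^2\psi_a-\psi_a''=\bar\phi$. Hence $\theta_a$ vanishes on $\pm z+P\mathbb Z$, and
$$a^2\theta_a-\theta_a''=\bar\phi-b_a\ \text{ on }\mathbb R,\qquad\theta_a=R_{a,\bar I_\pm}(\bar\phi-b_a)\ \text{ on }\bar I_\pm.\tag{4}$$

With $m=\|\bar\phi\|_\infty$ we have $|\psi_a|\le m/a^2$, $|\psi_a'|\le m/a$ and $|\psi_a''|\le2m$. By periodicity and the zero mean, also $|\psi_a'|\le2mP$ and $|\psi_a|\le2mP^2$. Thus
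$$|\psi_a|+|\theta_a|+\theta_a'^2\le\frac C{1+a^2},\qquad|b_a|\le C\min\{1,a^2\},\tag{5}$$
where $C$ depends only on upper bounds for $m$ and $P$.

Define the nonlocal energy of an interval by
$$D(I,\phi)=\int\big\langle\phi-b_a,R_{a,I}(\phi-b_a)\big\rangle_{L^2(I)}\,d\nu(a).$$
It is nonnegative, and it is finite because the $b_a$ are bounded.

**Lemma 3 (cell inequality).** *Let $T=NP$, and let $\phi\in L^2(\mathbb T_T)$ have mean zero. For every finite partition of $\mathbb T_T$ into arcs $I_i$,*
$$Q(\phi)-Q(\bar\phi)\ge\sum_iD(I_i,\phi)-N\big(D(\bar I_+,\bar\phi)+D(\bar I_-,\bar\phi)\big).$$

*Proof.* By (1), $Q=\int Q_a\,d\nu$, where
$$Q_a(\phi)=T\sum_\xi\frac{|\hat\phi(\xi)|^2}{a^2+\xi^2}=\max_{\psi\in H^1(\mathbb T_T)}\int_0^T\big(2\phi\psi-\psi'^2-a^2\psi^2\big).$$
Restrict the maximum to $\psi=\psi_a(z)+\theta$, where $\theta$ vanishes at the partition points. Since $\int\phi=0$, (2) gives
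$$Q_a(\phi)\ge-a^2\psi_a(z)^2T+\sum_i\langle\phi-b_a,R_{a,I_i}(\phi-b_a)\rangle .$$
For $\phi=\bar\phi$ and the partition points $\pm z+P\mathbb Z$ this is an equality, because the maximizer $\psi_a$ belongs to the restricted class. Subtract the equality from the inequality and integrate against $\nu$. ∎

On constants, $D$ is explicit:
$$G_\pm(h):=D((0,h),\alpha_\pm)=\int(\alpha_\pm-b_a)^2g_a(h)\,d\nu,\qquad g_a(h)=\frac h{a^2}-\frac2{a^3}\tanh\frac{ah}2 .$$
We have
$$g_a'(h)=\frac{\tanh^2(ah/2)}{a^2},\qquad g_a''(h)=\frac{\tanh(ah/2)}{a\cosh^2(ah/2)}>0 .$$
So $G_\pm$ is convex and $C^2$ on $(0,\infty)$. If $G_\pm''\ge c_0>0$ on $[h_0/2,2h_0]$, then convexity gives, with $c=c_0\min\{1/2,h_0/4\}$,
$$G_\pm(h)-G_\pm(h_0)-G_\pm'(h_0)(h-h_0)\ge c\,\rho(h-h_0)\qquad\text{for all }h>0.\tag{6}$$

**Proof of Theorem 2(b).** By scaling we may take $P=1$. Use the reference pair $(\chi_1,\bar h^+/2)$. Each $b_a$ is an average of $\chi_1$ with a strictly positive weight, so $-\Lambda<b_a<1$. Therefore $G_\pm''>0$, and (6) holds at $h_0=\bar h^\pm$ with $c=c(s,\Lambda)$.

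Apply Lemma 3 to $u'$, cutting at the corners of $u$:
$$[u]_s^2-[u_N]_s^2\ge\sum_{i,\pm}\big(G_\pm(h_i^\pm)-G_\pm(\bar h^\pm)\big).$$
Now use (6). The linear terms cancel, because $\sum_i(h_i^\pm-\bar h^\pm)=0$ for each sign. ∎

## 3. Reduction of Theorem 1 to one cell

Put $\phi(x)=u'(\ell_\varepsilon x)$ and $\eta=\varepsilon/\ell_\varepsilon$, and rename $T/\ell_\varepsilon$ as $T$. Then $T\ge1$, and $\eta\to0$ as $\varepsilon\to0$. Moreover $\mathcal G_\varepsilon(u)=\varepsilon E(\phi)$, where
$$E(\phi)=M(\mathbb T_T,\phi)+Q(\phi),\qquad M(I,\phi)=\int_I\Big(\eta\phi'^2+\frac{W(\phi)}\eta\Big).$$
We minimize $E$ over functions $\phi\in H^1(\mathbb T_T)$ of mean zero.

The function $\Phi(p)=2\int_0^p\sqrt W$ is an increasing homeomorphism of $\mathbb R$. Put $\sigma_\pm=|\Phi(\alpha_\pm)|$, so that $\sigma=\sigma_++\sigma_-$. We will use the Modica–Mortola inequality
$$M(I,\phi)\ge\int_I|(\Phi\circ\phi)'|.\tag{7}$$

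Since $W\ge0$ is $C^2$, the function $\sqrt W$ is locally Lipschitz. Let $q$ solve $q'=\sqrt{W(q)}$ with $q(0)=0$. Then $q'>0$, $q(\pm\infty)=\alpha_\pm$ and $2q'''=W''(q)q'$.

The *trial function of period $P$* is the even $P$-periodic function equal to $q((y-x)/\eta)$ for $x\in[0,P/2]$, where $y\in\mathbb R$ is chosen to make the mean zero. It takes values in $(-\Lambda,1)$, and its energy $M$ on a half period is at most $\sigma$. Taking $P=T/\lfloor T\rfloor\in[1,2)$ gives
$$\min E\le C_0T,\qquad C_0=C_0(s,W).\tag{8}$$

Let $r=\eta^{1/4}$, with $\eta$ so small that $r<\min\{1,\Lambda\}$. A pair $(I,\phi)$, where $I$ is a bounded interval and $\phi\in H^1_0(I)$, is called

- a *$+$cell* if $\max\phi\ge1-r$ and $\min\phi\ge-\Lambda+r$;
- a *$-$cell* if $\min\phi\le-\Lambda+r$ and $\max\phi\le1-r$.

By (W), $W(p)\ge cr^2(p-1)^2$ for $p\ge-\Lambda+r$, and $W(p)\ge cr^2(p+\Lambda)^2$ for $p\le1-r$. Together with (7), this shows that every $\pm$cell satisfies
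$$\|\phi-\alpha_\pm\|_{L^2(I)}^2\le C\eta^{1/2}M(I,\phi),\qquad M(I,\phi)\ge2\sigma_\pm-Cr.\tag{9}$$

**Lemma 4.** *For small $\eta$ and all $T\ge1$, every minimizer $\phi$ of $E$ splits into $2N$ cells of alternating sign, where $C^{-1}\le T/N\le C$ and $C=C(s,W)$.*

*Proof.* Let $A_+=\{\phi\ge1-r\}$ and $A_-=\{\phi\le-\Lambda+r\}$. If $A_-$ were empty, the zero mean and (8) would give
$$T\le\int_0^T(\phi-1)^2\le C\eta^{1/2}T,$$
which is false for small $\eta$. Likewise $A_+\neq\emptyset$.

By uniform continuity, only finitely many components of the complement of $A_+\cup A_-$ have one endpoint in each set. Choose a zero of $\phi$ in each such component. These zeros split $\phi$ into $2N\ge2$ alternating cells. By (8) and (9), $N\le CT$.

It remains to bound $P=T/N$ from above. Let $\chi=\alpha_\pm$ on the $\pm$cells, and write $\|f\|_*^2=T^{-1}\int_0^Tf^2$. Then $\|\phi-\chi\|_*\le C\eta^{1/4}$. Since $\chi$ has $2N$ jumps, $\|\chi(\cdot+y)-\chi\|_*^2\le C|y|/P$.

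Let $\mathsf m_Yf(x)=Y^{-1}\int_0^Yf(x+y)\,dy$. The Fourier multiplier of $\mathsf m_Y$ has modulus at most $\min\{1,2/(Y|\xi|)\}\le2(Y|\xi|)^{s-1}$. So (8) gives $\|\mathsf m_Y\phi\|_*\le CY^{s-1}$. Therefore
$$\begin{aligned}\min\{1,\Lambda\}\le\|\chi\|_*&\le\|\chi-\mathsf m_Y\chi\|_*+\|\chi-\phi\|_*+\|\mathsf m_Y\phi\|_*\\&\le C\big((Y/P)^{1/2}+\eta^{1/4}+Y^{s-1}\big).\end{aligned}$$
Fixing $Y$ large and taking $\eta$ small gives $P\le C$. ∎

The next statement does not involve $T$ or $N$. This is why $\varepsilon_0$ is independent of $T$.

**Proposition 5.** *Let $\eta_n\to0$ and $P_n\to P_\infty\in(0,\infty)$. For all large $n$ there are a reference pair $(\bar\phi,z)$ of period $P_n$ and numbers $\mu,\kappa$ with the following properties.*

*(a) $\bar\phi$ is $C^2$, positive on $\bar I_+$ and negative on $\bar I_-$. Its energy per unit length, and that of the trial function of period $P_n$, both tend to $2\sigma/P_\infty+c_{s,\Lambda}P_\infty^{2-2s}$.*

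*(b) Put*
$$e(I,\phi)=M(I,\phi)+D(I,\phi)+\mu\int_I\phi-\kappa|I|.$$
*Every $\pm$cell satisfies $e(I,\phi)\ge e(\bar I_\pm,\bar\phi)$. Equality holds only if the cell is a translate of $(\bar I_\pm,\bar\phi)$.*

**Proof of Theorem 1.** Take any sequence $\eta_n\to0$, any $T_n\ge1$, and minimizers $\phi_n$. Split them into cells by Lemma 4, and pass to a subsequence along which $P_n=T_n/N_n\to P_\infty\in(0,\infty)$. Take $\bar\phi$ from Proposition 5, and drop the index $n$.

For both $\phi$ and $\bar\phi$, the terms of $e$ containing $\mu$ and $\kappa$ sum to $-\kappa T$ over the circle. Minimality and Lemma 3 therefore give
$$0\ge E(\phi)-E(\bar\phi)\ge\sum_\pm\ \sum_{\pm\text{cells }I}\big(e(I,\phi)-e(\bar I_\pm,\bar\phi)\big).$$
For large $n$ every summand is nonnegative, so every summand vanishes. Each cell is then a translate of the reference cell of the same sign. The signs alternate, so $\phi$ is a translate of $\bar\phi$. In particular $\phi$ has minimal period $P_n$, has two zeros per period, and is even after a translation. Its primitive has the same minimal period, because $\phi$ has mean zero.

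Thus there is no sequence of counterexamples with $\eta_n\to0$, which proves the existence of $\varepsilon_0$.

Suppose also that $T_n\to\infty$. Given $P'>0$, compare $\phi_n$ with the trial function of period $T_n/\lceil T_n/P'\rceil\to P'$. By Proposition 5(a), $P_\infty$ minimizes $P\mapsto2\sigma/P+c_{s,\Lambda}P^{2-2s}$. Hence $P_\infty^{3-2s}=\sigma/((1-s)c_{s,\Lambda})$ for every subsequential limit $P_\infty$. ∎

## 4. Proof of Proposition 5

We drop the index $n$. Limits and $o(1)$ refer to $n\to\infty$, and the constants $c,C>0$ do not depend on $n$. On an interval $(0,h)$ write
$$d(x)=\min\{x,h-x\},\qquad\|v\|_\eta^2=\int_0^h\big(\eta v'^2+\eta^{-1}v^2\big).$$

### Two lemmas on the local energy

These facts are of a standard type, and we include the proofs. We state them for the well $1$. For the well $-\Lambda$, replace $q$ by $q(-\,\cdot)$ and $\sigma_+$ by $\sigma_-$.

**Lemma 6.** *Let $h\to h_\infty\in(0,\infty)$ and $\phi\in H_0^1(0,h)$. Suppose that $\|\phi-1\|_{L^2}\to0$ and $M((0,h),\phi)\to2\sigma_+$. Then, for each fixed $\beta>0$,*
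$$\sup|\phi-q(d/\eta)|\to0,\qquad\int_{\{d\ge\beta\}}\big(\eta\phi'^2+\eta^{-1}(\phi-1)^2\big)\to0 .$$

*Proof.* By (7), $\phi$ is uniformly bounded. Choose points $x_n\to0$ and $y_n\to h_\infty$ at which $\phi\to1$. By (7), each of $(0,x_n)$ and $(y_n,h)$ carries energy at least $\sigma_+-o(1)$. Hence each carries $\sigma_++o(1)$. For $f(y)=\phi(\eta y)$ we get
$$\int_0^{x_n/\eta}\big(f'-\sqrt{W(f)}\big)^2=M((0,x_n),\phi)-\Phi(\phi(x_n))\to0 .$$

Fix $Y>0$. By Gronwall's inequality, $f-q\to0$ uniformly on $[0,\min\{Y,x_n/\eta\}]$. Since $f(x_n/\eta)\to1>q(Y)$, we have $x_n/\eta>Y$ for large $n$. The same argument applies at the other endpoint. Thus $\phi-q(d/\eta)\to0$ uniformly on $\{d\le Y\eta\}$, and
$$\limsup M(\{d\ge Y\eta\},\phi)\le2\sigma_+-2\Phi(q(Y)).$$

The right side tends to $0$ as $Y\to\infty$. By (7), it also bounds the limiting oscillation of $\Phi\circ\phi$ on $\{d\ge Y\eta\}$. This proves the uniform convergence, and shows that $M(\{d\ge\beta\},\phi)\to0$. The second claim follows, since $W(p)\ge c_W(p-1)^2$ near $p=1$. ∎

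**Lemma 7.** *There is $c>0$ such that, whenever $h/\eta$ is large enough,*
$$\int_0^h\big(2\eta v'^2+\eta^{-1}W''(q(d/\eta))v^2\big)\ge c\|v\|_\eta^2\qquad\text{for all }v\in H_0^1(0,h).$$

*Proof.* Let $\mathcal B_I(v)=\int_I(2v'^2+W''(q)v^2)$. Fix $Y_1$ such that $W''(q)\ge W''(1)/2>0$ on $[Y_1,\infty)$. For $v\in C_c^\infty(0,\infty)$, the equation $2q'''=W''(q)q'$ and Poincaré's inequality on $(0,Y_1)$ give
$$\mathcal B_{(0,\infty)}(v)=2\int_0^\infty q'^2\big((v/q')'\big)^2\ge c\int_0^{Y_1}v^2 .$$
Also $\mathcal B_{(0,\infty)}(v)\ge c\|v\|_{H^1}^2-C\int_0^{Y_1}v^2$. Combining the two bounds shows that $\mathcal B_{(0,\infty)}$ is coercive on $H_0^1(0,\infty)$.

Now let $Y\ge2Y_1$, and let $v\in H^1(0,Y)$ with $v(0)=0$. Choose $Y'\in[Y/2,Y]$ with $v(Y')^2\le2Y^{-1}\int_0^Yv^2$. Extend $v|_{(0,Y')}$ affinely to zero over $[Y',Y'+1]$, and by zero afterwards. Coercivity on the half-line gives
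$$\mathcal B_{(0,Y')}(v)\ge c\|v\|_{H^1(0,Y')}^2-Cv(Y')^2.$$
On $(Y',Y)$ the integrand is at least $c(v'^2+v^2)$. Hence $\mathcal B_{(0,Y)}(v)\ge(c-C/Y)\|v\|^2_{H^1(0,Y)}$. Apply this, after rescaling, to each half of $(0,h)$. ∎

### Step 1. The reference solution

Let $\mathcal K$ be the set of even, $P$-periodic $H^1_{\rm loc}$ functions of mean zero with $M((0,P/2),\phi)\le\frac32\sigma$. It contains the trial function. Each element has a zero, so by (7) the elements of $\mathcal K$ are uniformly bounded. By the direct method, the energy $E$ on $\mathbb T_P$ has a minimizer $\bar\phi$ in $\mathcal K$.

Consider any sequence $\phi_n\in\mathcal K_n$, rescaled to period $1$. The functions $\Phi\circ\phi_n$ are bounded in $BV$, and $\int_0^1W(\phi_n)\to0$. So a subsequence of $\phi_n$ converges in $L^2$ to an even function of mean zero with values in $\{1,-\Lambda\}$. By (7) each jump of the limit costs $\sigma$, so there is at most one jump in $(0,\frac12)$. The limit is therefore $\chi_1$ or $\chi_1(\cdot+\frac12)$. Consequently, along every sequence in $\mathcal K$,
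$$Q(\phi)/P\to c_{s,\Lambda}P_\infty^{2-2s},\qquad\liminf M((0,P/2),\phi)\ge\sigma .$$

Comparison with the trial function now gives $M((0,P/2),\bar\phi)\to\sigma$. This proves the energy limits in (a). After translating $\bar\phi$ by $P/2$ if necessary, $\|\bar\phi-\chi_P\|_{L^2(0,P)}\to0$.

By the intermediate value theorem we can choose a zero $z$ of $\bar\phi$ with $z\to\Lambda P_\infty/(2(1+\Lambda))$. This defines the reference pair. By (7), the intervals $(0,z)$ and $(z,P/2)$ carry energy at least $\sigma_+-o(1)$ and $\sigma_--o(1)$ respectively. Hence
$$M(\bar I_\pm,\bar\phi)\to2\sigma_\pm,\qquad\|\bar\phi-\alpha_\pm\|_{L^2(\bar I_\pm)}\to0.\tag{10}$$
So Lemma 6 applies to $\bar\phi$ on both intervals.

The bounds (5) hold uniformly in $n$. For each $a$, the number $b_a$ converges to an average of $\chi_{P_\infty}$ with a strictly positive weight, which lies in $(-\Lambda,1)$. Keeping only $a\in[1,2]$ in the integral for $G''_\pm$, we obtain, for large $n$,
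$$G_\pm''\ge c\quad\text{on }\big[\,|\bar I_\pm|/2,\ 2|\bar I_\pm|\,\big].\tag{11}$$

### Step 2. The numbers $\mu$ and $\kappa$

For large $n$ the constraint $M\le\frac32\sigma$ is inactive. So the first variation of $E$ at $\bar\phi$ vanishes on even test functions of mean zero. It vanishes on odd ones by symmetry. Hence there is a constant $\mu$ such that
$$-2\eta\bar\phi''+\eta^{-1}W'(\bar\phi)+2\int\theta_a\,d\nu+\mu=0\qquad\text{on }\mathbb R.\tag{12}$$
Here the constant $2\int\psi_a(z)\,d\nu$ has been absorbed into $\mu$. By (5) the integral term is continuous, so $\bar\phi\in C^2$.

Let
$$H_a=2(\bar\phi-b_a)\theta_a+\theta_a'^2-a^2\theta_a^2.$$
By (5), $|H_a|\le C/(1+a^2)$, and by (4), $H_a'=2\bar\phi'\theta_a$. Multiplying (12) by $\bar\phi'$ therefore shows that
$$\kappa:=-\eta\bar\phi'^2+\eta^{-1}W(\bar\phi)+\mu\bar\phi+\int H_a\,d\nu\tag{13}$$
is constant on $\mathbb R$. These are the numbers $\mu$ and $\kappa$ of the proposition.

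### Step 3. The cell energy on a fixed interval

Fix a sign, and write $\alpha=\alpha_\pm$ and $G=G_\pm$. Translate $\bar I_\pm$, together with $\bar\phi$, $\theta_a$ and $H_a$, to $I_0=(0,h_0)$. Then $h_0\to h_\infty>0$.

Let $U=[h_\infty/3,2h_\infty/3]$. Fix a smooth nondecreasing function $\omega$ equal to $0$ to the left of $U$ and to $1$ to the right of $U$. For $|t|\le t_0$, with $t_0$ small and fixed, the map $\Theta_t(x)=x+t\omega(x)$ is a diffeomorphism of $I_0$ onto $(0,h_0+t)$. Write $J=1+t\omega'$.

For $f\in H_0^1(I_0)$ put $F(t,f)=e\big((0,h_0+t),f\circ\Theta_t^{-1}\big)$. Changing variables, also in (2), gives
$$F(t,f)=\int_{I_0}\Big(\frac{\eta f'^2}J+J\Big(\frac{W(f)}\eta+\mu f-\kappa\Big)\Big)+S(t,f),$$
$$S(t,f)=\int\max_{\theta\in H_0^1(I_0)}\int_{I_0}\Big(2J(f-b_a)\theta-\frac{\theta'^2}J-a^2J\theta^2\Big)dx\,d\nu(a).$$
Equivalently, $S(t,f)=\int\langle f-b_a,B_a(t)(f-b_a)\rangle\,d\nu$, where $B_a(t)=J\mathcal L_a(t)^{-1}J$ and $\mathcal L_a(t)=-\partial_xJ^{-1}\partial_x+a^2J$ with Dirichlet conditions. This formula defines $S$ for all $f\in L^2(I_0)$.

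Give $H_0^1(I_0)$ the norm $(\int\theta'^2+a^2\theta^2)^{1/2}$. In this norm the form of $\mathcal L_a(t)$ is coercive, and the form and its $t$-derivatives are bounded, uniformly in $a$, $t$ and $n$. The embedding into $L^2$ has squared norm at most $C/(1+a^2)$. Differentiating the inverse gives
$$\|\partial_t^jB_a(t)\|_{L^2\to L^2}\le\frac{C}{1+a^2},\qquad j=0,1,2,3.\tag{14}$$
The right side is $\nu$-integrable, so we may differentiate $S$ under the integral. Since $S(t,\alpha)=G(h_0+t)$, for $f$ bounded in $L^2$ we have
$$\partial_t^jS(t,f)=G^{(j)}(h_0+t)+O(\|f-\alpha\|_{L^2}),\qquad j=0,1,2.\tag{15}$$

*The point $(0,\bar\phi)$ is critical for $F$.* The derivative in $f$ vanishes by (4) and (12). At this point the maximizer in the formula for $S$ is $\theta_a$, so $\partial_tS(0,\bar\phi)=\iint\omega'H_a\,dx\,d\nu$. Then (13) gives
$$\partial_tF(0,\bar\phi)=\int_{I_0}\omega'\Big(-\eta\bar\phi'^2+\frac{W(\bar\phi)}\eta+\mu\bar\phi-\kappa\Big)+\partial_tS(0,\bar\phi)=0 .$$

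Now evaluate this identity using Lemma 6, (15) and $\int\omega'=1$. For the two signs we get
$$\mu(\alpha_\pm+o(1))-\kappa+G_\pm'(|\bar I_\pm|)=o(1).$$
The numbers $G_\pm'(|\bar I_\pm|)$ are bounded, and $\alpha_+\neq\alpha_-$. Subtracting the two equations shows that $\mu$ is bounded. Thus
$$|\mu|+|\kappa|\le C,\qquad\mu\alpha-\kappa+G'(h_0)\to0.\tag{16}$$

From now on we treat the sign $+$. The other sign is identical.

### Step 4. Completion of (a)

Suppose that, along a subsequence, $\bar\phi$ has a zero $x_n$ inside $I_0$. By Lemma 6, $q(d(x_n)/\eta)\to0$. By the same lemma and the monotonicity of $q$, we have $\bar\phi\to0$ uniformly between $x_n$ and the nearest endpoint of $I_0$.

Rolle's theorem gives a point in that range where $\bar\phi'=0$. Evaluating (13) there yields $\kappa\ge(W(0)-o(1))/\eta-C$, which contradicts (16). So $\bar\phi$ has no zero in $I_0$, and by (10) it is positive there.

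### Step 5. Cells of low energy are close to the reference cell

To prove (b), take any subsequence and any $+$cells $(I,\phi)$, with $I=(0,h)$, such that
$$e(I,\phi)\le e(I_0,\bar\phi).\tag{17}$$
It suffices to show that $h=h_0$ and $\phi=\bar\phi$ for large $n$.

Write $M=M(I,\phi)$, $D=D(I,\phi)$, $w=\phi-1$, and $\Gamma(h)=G(h)+(\mu-\kappa)h$. By (10), (15) and (16),
$$e(I_0,\bar\phi)=2\sigma_++\Gamma(h_0)+o(1)\le C.$$

We first bound $h$. Since $|\int_I\phi|\le2h+\|w\|_{L^2}^2$, (9) and (17) give $M+D\le C(1+h)+C\eta^{1/2}M$. Hence
$$M+D\le C(1+h),\qquad\|w\|_{L^2}^2\le C\eta^{1/2}(1+h).\tag{18}$$
The triangle inequality and (3) give
$$\big|D^{1/2}-G(h)^{1/2}\big|\le(h/\pi)^{1-s}\|w\|_{L^2}.\tag{19}$$
If $h$ exceeds a large constant and $a\le1/h$, then $g_a(h)\ge ch^3$, and $|b_a|\le|\alpha|/2$ by (5). Since $\nu((0,1/h))=ch^{-2s}$, we get $G(h)\ge ch^{3-2s}$. For such $h$, (18) and (19) imply
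$$ch^{3-2s}\le Ch+C\eta^{1/2}h^{3-2s}.$$
As $3-2s>1$, it follows that $h$ is bounded.

Now (18) and (19) give $\|w\|_{L^2}\to0$ and $e(I,\phi)=M+\Gamma(h)+o(1)$. By (6), (11) and (16),
$$\Gamma(h)-\Gamma(h_0)\ge c\,\rho(h-h_0)-o(1).$$
So (17) gives $M-2\sigma_++c\,\rho(h-h_0)\le o(1)$. In view of (9),
$$\tau:=h-h_0\to0,\qquad M\to2\sigma_+ .$$
Thus Lemma 6 applies to $\phi$ as well.

### Step 6. Strict convexity

Let $v=\phi\circ\Theta_\tau-\bar\phi\in H_0^1(I_0)$. For $0\le\lambda\le1$ put
$$f_\lambda=\bar\phi+\lambda v,\qquad k(\lambda)=F(\lambda\tau,f_\lambda).$$
Then $k'(0)=0$ by Step 3, and $k(1)\le k(0)$ by (17).

On each side of $U$ the map $\Theta_\tau$ is a translation. So Lemma 6 gives, for $\lambda=0$ and $\lambda=1$,
$$\sup_{I_0}|f_\lambda-q(d/\eta)|\to0,\qquad\int_U\big(\eta f_\lambda'^2+\eta^{-1}(f_\lambda-1)^2\big)\to0,\qquad\|f_\lambda-1\|_{L^2}\to0.\tag{20}$$
By convexity, (20) holds uniformly for $\lambda\in[0,1]$.

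With $J=1+\lambda\tau\omega'$, direct differentiation gives
$$\begin{aligned}k''(\lambda)={}&\int_{I_0}\Big[\frac{2\eta}J\Big(v'-\frac{\tau\omega'f_\lambda'}J\Big)^2+\frac J\eta W''(f_\lambda)v^2\Big]\\&+2\tau\int_U\omega'\Big(\frac{W'(f_\lambda)}\eta+\mu\Big)v+\frac{d^2}{d\lambda^2}S(\lambda\tau,f_\lambda).\end{aligned}$$
We estimate the three terms, uniformly in $\lambda$.

*First term.* Expand the square and discard the nonnegative term containing $\tau^2$. By Cauchy–Schwarz and (20), the mixed term is $o(1)|\tau|\|v\|_\eta$. Also $J\to1$ and $W''(f_\lambda)-W''(q(d/\eta))\to0$ uniformly. By Lemma 7, the first term is at least
$$(c-o(1))\|v\|_\eta^2-o(1)|\tau|\|v\|_\eta.$$

*Second term.* We have $|W'(f_\lambda)|\le C|f_\lambda-1|$ and $\|v\|_{L^2}\le\eta^{1/2}\|v\|_\eta$. By (16) and (20), the second term is $o(1)|\tau|\|v\|_\eta$.

*Third term.* It equals
$$\tau^2\partial_t^2S(\lambda\tau,f_\lambda)+4\tau\int\langle f_\lambda-b_a,B_a'(\lambda\tau)v\rangle\,d\nu+2\int\langle v,B_a(\lambda\tau)v\rangle\,d\nu .$$
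By (11), (14), (15) and $B_a\ge0$, this is at least $(c-o(1))\tau^2-C\eta^{1/2}|\tau|\|v\|_\eta$.

Adding the three estimates, for large $n$ we get
$$k''(\lambda)\ge c\big(\tau^2+\|v\|_\eta^2\big)\qquad\text{for all }\lambda\in[0,1].$$
Since $k'(0)=0$ and $k(1)\le k(0)$, this forces $\tau=0$ and $v=0$. This proves Proposition 5, and with it Theorem 1. ∎

## 5. Proof of Theorem 2(a)

For a function on the circle, let $V$ be its number of cyclic sign changes, ignoring zeros and values at jumps. Let $Z$ be its number of zeros counted with multiplicity. We use the following form of Sturm's theorem: for a nonzero step function $g$ and $t>0$,
$$Z(e^{t\partial_x^2}g)\le V(g).\tag{21}$$

It is classical that the heat flow on the circle does not increase $V$ [Po]. To include multiplicities, suppose that the analytic solution $p(x,t)=e^{t\partial_x^2}g(x)$ has a zero of order $j$ in $x$ at $(x_0,t)$. By Taylor's formula, $\beta^{-j}p(x_0+\beta y,t-\beta^2)$ converges as $\beta\downarrow0$ to a nonzero multiple of $e^{-\partial_y^2}y^j$. This is a rescaled Hermite polynomial, with $j$ simple real zeros. So at slightly earlier times there are at least $j$ sign changes near $x_0$, and (21) follows.

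**Lemma 8.** *Let $t>0$ and $0<m<T$. Among unions $X\subset\mathbb T_T$ of at most $N$ arcs with $|X|=m$, the energy*
$$\mathcal H_t(X)=\langle 1_X,e^{t\partial_x^2}1_X\rangle$$
*is minimized exactly, up to null sets, by the unions of $N$ equal and equally spaced arcs.*

*Proof.* A minimizer $X$ exists by compactness of the set of endpoints. Write it as a union of $K\le N$ disjoint closed nondegenerate arcs, and let $p=e^{t\partial_x^2}1_X$. Varying the endpoints at fixed measure shows that $p$ takes the same value $\lambda\in(0,1)$ at all $2K$ of them.

Apply (21) to $g=1_X-\lambda$. The endpoints are then the only zeros of $p-\lambda$, and they are simple. So $g\cdot(p-\lambda)$ has constant sign away from the endpoints. This sign is positive, because $\langle g,e^{t\partial_x^2}g\rangle>0$. Thus
$$p>\lambda\ \text{ inside }X,\qquad p<\lambda\ \text{ outside }X.\tag{22}$$

Let $\tau_*$ be the minimal period of $X$. For $0<\tau<\tau_*$ put
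$$g_\tau=1_X(\cdot+\tau)-1_X\neq0,\qquad p_\tau=p(\cdot+\tau)-p.$$
By (22), $p_\tau$ has the sign of $g_\tau$ wherever $g_\tau\ne0$. Together with (21), this gives
$$V(g_\tau)\le V(p_\tau)\le Z(p_\tau)\le V(g_\tau).$$
So all zeros of $p_\tau$ are simple, and their number is locally constant in $\tau$. For small $\tau$ we have $V(g_\tau)=2K$. Hence $V(g_\tau)=2K$ for all $\tau\in(0,\tau_*)$.

Suppose two consecutive left endpoints of $X$ were at distance $\tau<\tau_*$. Then two jumps would cancel in $g_\tau$, and its total variation would be at most $4K-2$. Each sign change of $g_\tau$ requires variation at least $2$, so $V(g_\tau)\le2K-1$. This is a contradiction.

The $K$ distances between consecutive left endpoints sum to $T$, so $\tau_*\le T/K$. Each period contains at least one arc, so $\tau_*=T/K$. Thus $X$ consists of $K$ equal and equally spaced arcs. For such a set,
$$\mathcal H_t(X)=\frac{m^2}T+T\sum_{j\ne0}e^{-t(2\pi jK/T)^2}\frac{\sin^2(\pi jm/T)}{\pi^2j^2}.$$
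This is strictly decreasing in $K$, so $K=N$. ∎

Now let $u$ be a sawtooth with at most $N$ teeth that is not a translate of $u_N$. Then $u'=(1+\Lambda)1_X-\Lambda$, where $|X|=\Lambda T/(1+\Lambda)$. By Lemma 8,
$$\Delta(t):=T\sum_{\xi\ne0}e^{-t\xi^2}\Big(|\widehat{u'}(\xi)|^2-|\widehat{u_N'}(\xi)|^2\Big)>0\qquad\text{for all }t>0 .$$
Since $\widehat{u'}(\xi)=O(1/|\xi|)$, the seminorms are finite for $s<\frac32$.

For $s<1$, the identity $|\xi|^{2s-2}=\Gamma(1-s)^{-1}\int_0^\infty e^{-t\xi^2}t^{-s}dt$, where $\Gamma$ is now Euler's function, gives
$$[u]_s^2-[u_N]_s^2=\frac1{\Gamma(1-s)}\int_0^\infty\Delta(t)\,t^{-s}dt>0 .$$

For $1<s<\frac32$, use $|\xi|^{2s-2}=\frac{s-1}{\Gamma(2-s)}\int_0^\infty(1-e^{-t\xi^2})t^{-s}dt$ and $\|u'\|_{L^2}=\|u_N'\|_{L^2}$. This gives
$$[u]_s^2-[u_N]_s^2=-\frac{s-1}{\Gamma(2-s)}\int_0^\infty\Delta(t)\,t^{-s}dt<0 .\qquad∎$$
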